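\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ft}{\mathbb{F}_2}

\begin{document}

\title{Hexagon-free induced subgraphs of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the vertex Tur\'an density of the $6$-cycle in the
hypercube is strictly greater than $1/2$. For every $n$ the
$n$-dimensional hypercube has an induced subgraph on more than
$0.50031\cdot 2^n$ vertices containing neither a $4$-cycle nor a
$6$-cycle. This improves the lower bound in Baber's result
$1/2\leq\pi_v(C_6)\leq 0.53111$, and shows that deleting every second
layer is not asymptotically optimal. The proof uses no computer
calculations.

The same method shows that any two consecutive layers contain an
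induced subgraph with no $6$-cycle which has more than a $0.22064$
proportion of the edges between them. The previous best constant, due
to Feng, was $0.15206$.
\end{abstract}

\section{Introduction}

Flag algebras have given good upper bounds for several Tur\'an problems
in the hypercube, while the accompanying lower bounds have mostly come
from simple periodic constructions. In this paper we will show that for
one of the smallest of these problems the periodic construction can be
beaten.

We take the vertices of the hypercube $\Q_n$ to be the subsets of
$[n]=\{1,\ldots,n\}$, two subsets being adjacent when one is obtained
from the other by adding an element. We write $x+i$ for $x\cup\{i\}$,
and call the collection of all $m$-element subsets \emph{layer} $m$. For
$S\subseteq V(\Q_n)$ the subgraph induced by $S$ is denoted by
$\Q_n[S]$. A graph is \emph{$\mathcal F$-free} if it has no subgraph
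isomorphic to a member of the family $\mathcal F$.

The \emph{edge Tur\'an density} $\pi_e(\mathcal F)$ is the limit, as
$n\to\infty$, of the largest proportion of the edges of $\Q_n$ in an
$\mathcal F$-free subgraph. Erd\H os conjectured that $\pi_e(C_4)=1/2$.
Baber \cite{Baber} proved $\pi_e(C_4)\leq 0.60318$ (see also
\cite{BHLL}), and Zhou, Ma, Yang, Ren, Yang and Li \cite{Zhou} have
recently lowered this to $0.59089$. For the $6$-cycle the best bounds
are $1/3\leq\pi_e(C_6)\leq 0.36577$, due to Conder \cite{Conder} and
Baber \cite{Baber} respectively.

Our concern is with the \emph{vertex Tur\'an density}
\[
\pi_v(\mathcal F)=\lim_{n\to\infty}\max\{|S|/2^n : S\subseteq V(\Q_n),\
\Q_n[S]\text{ is $\mathcal F$-free}\}.
\]
Splitting $\Q_n$ into two copies of $\Q_{n-1}$ shows that the maximum is
non-increasing in $n$. Kostochka \cite{K}, and Johnson and Entringer
\cite{JE}, proved that $\pi_v(C_4)=2/3$, and Johnson and Talbot
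\cite{JT} found the densities of a number of other configurations. Baber
\cite[Theorem 2.1]{Baber} proved that $\Q_3$ with a vertex deleted has
vertex Tur\'an density $2/3$, and that
\[
3/4\leq\pi_v(\Q_3)\leq 0.76900,\qquad 1/2\leq\pi_v(C_6)\leq 0.53111.
\]
His three lower bounds come from deleting every third, fourth and second
layer respectively. Using linear algebra over finite fields, Ellis, Ivan
and Leader \cite{EIL,EIL2} showed that deleting every $(d+1)$th layer is
not optimal for $\Q_d$ when $d\geq 6$. As far as we are aware no such
improvement was known for any subgraph of $\Q_3$. We will prove that
\[
\pi_v(C_6)>0.50031.
\]
The numerical gain is small, but it settles whether Baber's lower bound
is the true value. In particular no flag algebra computation, however
large, can bring his upper bound down to $1/2$.

The closest earlier work is that of Grebennikov and Marciano \cite{GM},
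who adapted the construction in \cite{EIL} to prove $\pi_e(C_{10})>0$.
They label the coordinates with random vectors over $\Ft$ and fix one
further vector $u$. They then take the sets in one layer which are
bases, together with the sets in the layer below which become bases on
adding $u$, and show that these induce no $6$-cycle. We use their
labelling and their reason for the absence of $6$-cycles. Our new
observations are that their graph is part of an entire edge cut of
$\Q_n$ with no $6$-cycle, and that changing parity class across this cut
gains vertices. As a by-product we will improve the bounds in \cite{GM}
and \cite{Feng} on the edge density of a $C_6$-free induced subgraph of
two consecutive layers.

\section{Vertex Tur\'an density}\label{sec:vertex}

As in \cite{Baber} we will describe an induced subgraph by a colouring,
in which the vertices we keep are blue and the others are red. We call
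an edge blue if both of its ends are blue.

\begin{theorem}\label{thm:main}
We have $\pi_v(C_6)\geq\pi_v(\{C_4,C_6\})>0.50031$. Consequently every
$\Q_n$ has an induced subgraph on more than $0.50031\cdot 2^n$ vertices
with no cycle of length less than $8$.
\end{theorem}

The idea is as follows. Start from the colouring in which the layers are
alternately red and blue, and swap the two colours on a set of vertices
$\Phi$. Every blue edge now has exactly one end in $\Phi$. So we want a
set $\Phi$ whose edge boundary has no short cycles, and on which more
vertices were red than blue. In Section \ref{sec:boundary} we will give
a family of sets with the first property. In Section \ref{sec:random} we
will see that a random member of the family gains about $0.006$ of a
layer, and that it needs only $18$ consecutive layers to do so. In
Section \ref{sec:colouring} we repeat this once in every $19$ layers.

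\subsection{Boundaries without short cycles}\label{sec:boundary}

Let $u,v_1,\ldots,v_n$ be vectors in a vector space over $\Ft$. They
need not be distinct or non-zero. For $x\subseteq[n]$ let
$\langle x\rangle$ be the span of $\{v_i:i\in x\}$, and define
\[
\Phi=\Phi(u;v_1,\ldots,v_n)=\{x\subseteq[n]:u\in\langle x\rangle\}.
\]
Note that any superset of a member of $\Phi$ is also in $\Phi$. Let
$\partial\Phi$ be the graph formed by those edges of $\Q_n$ that have
exactly one end in $\Phi$.

\begin{lemma}\label{lem:boundary}
The graph $\partial\Phi$ contains no $4$-cycle and no $6$-cycle.
\end{lemma}

\begin{proof}
Every edge of $\partial\Phi$ has its larger end in $\Phi$ and its
smaller end outside $\Phi$. Hence a cycle in $\partial\Phi$ goes
alternately up and down, and lies in two consecutive layers. Its lower
vertices are outside $\Phi$, its upper vertices are in $\Phi$, and each
upper vertex is the union of its two neighbours on the cycle. In a
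$4$-cycle the two upper vertices would therefore coincide, which is
impossible.

Suppose there is a $6$-cycle with lower vertices $x_1,x_2,x_3$. Any two
of these differ by exchanging one element. Write $x_1=z+i$ and
$x_2=z+j$, where $z=x_1\cap x_2$. If $x_3$ missed an element of $z$, it
would contain all the other elements of $x_1$ and of $x_2$, and then
$x_1\cup x_3=x_1\cup x_2$. The upper vertices are distinct, so in fact
$x_3=z+k$ for some $k$, and the upper vertices are $z+i+j$, $z+j+k$ and
$z+i+k$.

Since $z+i+j\in\Phi$ we can write $u=w+\alpha v_i+\beta v_j$ with
$w\in\langle z\rangle$ and $\alpha,\beta\in\Ft$. Neither $z+i$ nor $z+j$
is in $\Phi$, so $\alpha=\beta=1$. The same applies to the other two
upper vertices, and so modulo $\langle z\rangle$ we have
\[
u\equiv v_i+v_j,\qquad u\equiv v_j+v_k,\qquad u\equiv v_i+v_k.
\]
Adding these gives $u\equiv 0$. Thus $u\in\langle z\rangle$, which
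contradicts $z+i\notin\Phi$.
\end{proof}

In the language of matroids, the minimal members of $\Phi$ form a port
of a binary matroid, and the lemma reflects the classical fact that a
binary matroid has no $U_{2,4}$ minor. The difference between the
numbers of even and odd sets in $\Phi$ is, up to sign, Crapo's beta
invariant \cite{Crapo} of that matroid. We will not need either fact.

\subsection{Random spans}\label{sec:random}

For integers $r,m\geq 0$ let $p(r,m)$ be the probability that $u$ lies
in the span of $v_1,\ldots,v_m$, when all $m+1$ vectors are chosen
independently and uniformly from $\Ft^r$. For $k\in\mathbb Z$ define
\begin{equation}\label{eq:f}
f(k)=\sum_{j=0}^{\infty}(-1)^j\,2^{-j(j+1)/2-jk}.
\end{equation}
The ranks of random matrices over finite fields are well understood. We
include a short derivation of the facts we need.

\begin{lemma}\label{lem:span}
For every $k\in\mathbb Z$ we have $\lim_{r\to\infty}p(r,r+k)=f(k)$ and
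$f(-1-k)=1-f(k)$.
\end{lemma}

\begin{proof}
Let $R$ be the rank of the $r\times m$ matrix with columns
$v_1,\ldots,v_m$. Then $p(r,m)=\mathbf E[2^{R-r}]$. Transposing the
matrix does not change its rank, so
\begin{equation}\label{eq:transpose}
p(r,m)=2^{m-r}p(m,r).
\end{equation}

Now let $r\geq1$. Call a linear functional $\phi$ on $\Ft^r$
\emph{separating} if $\phi(u)=1$ and $\phi(v_1)=\cdots=\phi(v_m)=0$. If
$u$ is in the span of the $v_i$ there are no separating functionals, and
otherwise there are exactly $2^{r-R-1}$. Hence
\[
1-p(r,m)=\sum_{\phi\neq0}\mathbf E\big[\mathbf 1_{\{\phi\text{ is
separating}\}}\,2^{R-(r-1)}\big].
\]
A fixed non-zero $\phi$ is separating with probability $2^{-m-1}$.
Conditional on this event the $v_i$ are independent and uniform in the
$(r-1)$-dimensional space $\ker\phi$. Therefore
\begin{equation}\label{eq:rec}
1-p(r,m)=(2^r-1)\,2^{-m-1}\,p(r-1,m).
\end{equation}

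Fix $k$ and $J\geq 1$, and let $r$ be large. Applying \eqref{eq:rec} $J$
times with $m=r+k$ gives
\[
p(r,r+k)=\sum_{j=0}^{J-1}(-1)^ja_j+(-1)^Ja_J\,p(r-J,r+k),
\]
where
\[
a_j=\prod_{l=0}^{j-1}(1-2^{l-r})\,2^{-k-1-l}.
\]
As $r\to\infty$ we have $a_j\to2^{-j(j+1)/2-jk}$, and the final term has
absolute value at most $2^{-J(J+1)/2-Jk}$. Letting $r\to\infty$ and then
$J\to\infty$ proves the first assertion.

Taking limits in \eqref{eq:transpose} with $m=r-k-1$ gives
$f(-1-k)=2^{-k-1}f(k+1)$. Taking limits in \eqref{eq:rec} with $m=r+k$
gives $1-f(k)=2^{-k-1}f(k+1)$. Together these prove the second
assertion.
\end{proof}

The limiting proportions of blue vertices in our layers will be
\[
b_k=\begin{cases}f(k)&\text{if $k$ is even,}\\
1-f(k)&\text{if $k$ is odd.}\end{cases}
\]
The next lemma says that $18$ of these numbers, together with one empty
layer, have an average greater than $1/2$.

\begin{lemma}\label{lem:sum}
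$\displaystyle\sum_{k=-9}^{8}b_k>9.506$.
\end{lemma}

\begin{proof}
The integers $k$ and $-1-k$ have opposite parities, so Lemma
\ref{lem:span} gives $b_{-1-k}=b_k$. Hence
\[
\sum_{k=-9}^{8}b_k=2\sum_{k=0}^{8}b_k=8+2\sum_{k=0}^{8}(-1)^kf(k).
\]
Substituting \eqref{eq:f} and summing the geometric series in $k$ gives
\[
\sum_{k=0}^{8}(-1)^kf(k)=1-t_1+t_2-t_3+\cdots,\qquad\text{where}\quad
t_j=\frac{1+2^{-9j}}{2^{j(j-1)/2}\,(2^j+1)}.
\]
The $t_j$ decrease to $0$, so $\sigma=t_1-t_2+t_3-\cdots$ satisfies
\begin{align*}
\sigma&\leq\frac{1+2^{-9}}{3}-\frac{1+2^{-18}}{10}+\frac{1+2^{-27}}{72}
-\frac{1+2^{-36}}{1088}+\frac{1+2^{-45}}{33792}\\
&<0.333985-0.1+0.013889-0.000919+0.000030=0.246985.
\end{align*}
The required sum is $10-2\sigma$, which exceeds $9.506$.
\end{proof}

\subsection{The colouring}\label{sec:colouring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Colour red every vertex of $\Q_n$ whose size is a multiple of $19$. The
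remaining layers fall into blocks, one for each positive integer
$r\equiv10\pmod{19}$. Block $r$ consists of those layers $r+k$ with
$-9\leq k\leq8$ that exist in $\Q_n$.

For each block $r$ choose vectors $u,v_1,\ldots,v_n$ independently and
uniformly from $\Ft^r$, and let $\Phi_r=\Phi(u;v_1,\ldots,v_n)$. Colour
a vertex $x$ in layer $r+k$, where $-9\leq k\leq 8$, blue if
\[
\text{$k$ is even and $x\in\Phi_r$,}\qquad\text{or}\qquad
\text{$k$ is odd and $x\notin\Phi_r$.}
\]
Colour it red otherwise. Let $S$ be the set of blue vertices.

Different blocks are separated by red layers, so any cycle in $\Q_n[S]$
lies in a single block $r$. The two ends of a blue edge in this block
have values of $k$ of opposite parity, so exactly one of them is in
$\Phi_r$. The cycle is therefore a cycle of $\partial\Phi_r$, and by
Lemma \ref{lem:boundary} its length is not $4$ or $6$. This holds for
every choice of the vectors.

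It remains to count the blue vertices. A vertex in layer $r+k$ of block
$r$ is blue with probability $p(r,r+k)$ if $k$ is even, and with
probability $1-p(r,r+k)$ if $k$ is odd. This does not depend on $n$, and
by Lemma \ref{lem:span} it tends to $b_k$ as $r\to\infty$. The size of a
uniformly random vertex of $\Q_n$ tends to infinity in probability, and
it lies in each residue class modulo $19$ with probability $1/19+o(1)$.
Hence by Lemma \ref{lem:sum}
\[
\lim_{n\to\infty}\frac{\mathbf E|S|}{2^n}=\frac1{19}\sum_{k=-9}^{8}b_k
>\frac{9.506}{19}>0.50031.
\]
For each $n$ some choice of the vectors gives $|S|\geq\mathbf E|S|$, and
so $\pi_v(\{C_4,C_6\})>0.50031$. The statement for every $n$ follows
because the maximum in the definition of $\pi_v$ is non-increasing and
$\Q_n$ is bipartite.
\end{proof}

\subsection{Colourings with more symmetry}

A natural way to generalise the layered constructions is to split the
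coordinates into classes, and to let the colour of a vertex depend only
on how many elements it has in each class. We will show that this cannot
improve on $1/2$ unless the number of classes is linear in $n$.

Let $e(S)$ be the number of edges of $\Q_n[S]$. The sum of the degrees
in $\Q_n$ of the vertices of $S$ counts these edges twice and every
other edge at most once. So $n|S|\leq e(S)+n2^{n-1}$, that is,
\begin{equation}\label{eq:count}
|S|\leq 2^{n-1}+e(S)/n.
\end{equation}

\begin{proposition}
Let $[n]$ be partitioned into $t$ non-empty classes $I_1,\ldots,I_t$,
and suppose that whether $x\in S$ depends only on
$(|x\cap I_1|,\ldots,|x\cap I_t|)$. If $\Q_n[S]$ is $C_6$-free then
$|S|\leq(1/2+t/n)2^n$.
\end{proposition}

\begin{proof}
Let $x$ and $x+i$ be the ends of an edge of $\Q_n[S]$, with $i\in I_a$.
Suppose that there exist $j\in x\cap I_a$ and $k\in I_a\setminus(x+i)$,
and put $z=x\setminus\{j\}$. Then $z+i$, $z+j$, $z+k$ and their pairwise
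unions all lie in $S$, and they form a $6$-cycle. So $x\cap I_a$ must be
either empty or equal to $I_a\setminus\{i\}$. Each class therefore
accounts for at most $2|I_a|2^{n-|I_a|}\leq2^n$ edges. Hence
$e(S)\leq t2^n$, and the result follows from \eqref{eq:count}.
\end{proof}

\section{Edge density between two layers}

Let $L_m(n)$ be the subgraph of $\Q_n$ induced by layers $m-1$ and $m$.
Grebennikov and Marciano \cite{GM} showed that $L_m(n)$ has a $C_6$-free
induced subgraph containing a $0.14439$ proportion of its edges. Feng
\cite[Corollary 1.5]{Feng} raised this to $0.15206$ by prescribing the
values of determinants over $\mathbb F_5$. Taking all of $\partial\Phi$
between the two layers does better.

\begin{theorem}
For all $1\leq m\leq n$ the graph $L_m(n)$ has a $C_6$-free induced
subgraph with more than $0.22064\,|E(L_m(n))|$ edges.
\end{theorem}

\begin{proof}
Let $s$ be a large integer and put $r=m+s$. Choose $u$,
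$v_1,\ldots,v_n$ and $w_1,\ldots,w_s$ independently and uniformly from
$\Ft^r$. Let $W$ be the span of $w_1,\ldots,w_s$, and define $\Phi$
using the images of $u,v_1,\ldots,v_n$ in $\Ft^r/W$. Let $S$ consist of
the vertices of layer $m-1$ that are outside $\Phi$ and the vertices of
layer $m$ that are in $\Phi$. All edges of $\Q_n[S]$ are in
$\partial\Phi$, so it is $C_6$-free by Lemma \ref{lem:boundary}.

Consider an edge $xy$ of $L_m(n)$ with $x\subset y$. Since $x\in\Phi$
implies $y\in\Phi$, this edge lies in $\Q_n[S]$ with probability
\[
\mathbf P(y\in\Phi)-\mathbf P(x\in\Phi)=p(r,r)-p(r,r-1).
\]
By Lemma \ref{lem:span} this tends to $f(0)-f(-1)=2f(0)-1$ as
$s\to\infty$. From \eqref{eq:f},
\[
f(0)>1-\frac12+\frac18-\frac1{64}+\frac1{1024}-\frac1{32768}>0.61032.
\]
So for large $s$ the expected proportion of edges in $\Q_n[S]$ exceeds
$0.22064$, and some choice of the vectors has the required property.
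\end{proof}

\section{Open problems and future work}

We have not been able to determine $\pi_v(C_6)$, or to lower Baber's
upper bound. The bounds now stand at
\[
0.50031<\pi_v(C_6)\leq0.53111.
\]
We have no reason to believe that our construction is optimal. Most of
the layers in a block are almost entirely one colour, and they are there
only to let one change of parity finish before the next begins. A way of
overlapping consecutive blocks without creating $6$-cycles could improve
the constant.

It is natural to ask which cycles have vertex Tur\'an density greater
than $1/2$. By \eqref{eq:count} and the alternating colouring, every
even cycle $C$ satisfies
\[
1/2\leq\pi_v(C)\leq(1+\pi_e(C))/2.
\]
Chung \cite{Chung} and F\"uredi and \"Ozkahya \cite{FO} showed that
$\pi_e(C_{2k})=0$ for $k=4$ and for all $k\geq6$ (see also
\cite{Conlon}), so these cycles have vertex Tur\'an density exactly
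$1/2$. Since $\pi_v(C_4)=2/3$, Theorem \ref{thm:main} leaves only
$C_{10}$ undecided. Its edge Tur\'an density is positive \cite{GM}, and
Peji\'c \cite{Pejic} has shown that it is at least $1/8$. Our method
does not apply directly, because $\partial\Phi$ can contain a
$10$-cycle. For example, let $u,v_1,v_2$ be linearly independent, and
put $v_3=u+v_1$, $v_4=u+v_2$ and $v_5=v_1+v_2$. Then the sets
\[
14,\ 134,\ 34,\ 234,\ 23,\ 235,\ 35,\ 135,\ 15,\ 145
\]
form such a cycle.

Finally, the conjectures $\pi_v(\Q_3)=3/4$ and $\pi_e(C_4)=1/2$ remain
open, and we have not found a way to apply our construction to either of
them. Both values are attained by layered constructions. Theorem
\ref{thm:main} shows that such a construction can fail to be optimal
even when the forbidden graph lies inside $\Q_3$.

\begin{thebibliography}{99}

\bibitem{Baber} R.~Baber, Tur\'an densities of hypercubes,
arXiv:1201.3587, 2012.

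\bibitem{BHLL} J.~Balogh, P.~Hu, B.~Lidick\'y and H.~Liu, Upper bounds
on the size of 4- and 6-cycle-free subgraphs of the hypercube,
\emph{European J. Combin.} 35 (2014), 75--85.

\bibitem{Chung} F.~Chung, Subgraphs of a hypercube containing no small
even cycles, \emph{J. Graph Theory} 16 (1992), 273--286.

\bibitem{Conder} M.~Conder, Hexagon-free subgraphs of hypercubes,
\emph{J. Graph Theory} 17 (1993), 477--479.

\bibitem{Conlon} D.~Conlon, An extremal theorem in the hypercube,
\emph{Electron. J. Combin.} 17 (2010), R111.

\bibitem{Crapo} H.~H.~Crapo, A higher invariant for matroids,
\emph{J. Combin. Theory} 2 (1967), 406--417.

\bibitem{EIL} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for
daisies and hypercubes, \emph{Bull. London Math. Soc.} 56 (2024),
3838--3853.

\bibitem{EIL2} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for
small hypercubes, arXiv:2411.09445, 2024.

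\bibitem{Feng} Z.~Feng, An improved asymptotic lower bound for the
Tur\'an densities of daisies, arXiv:2611.38695, 2026.

\bibitem{FO} Z.~F\"uredi and L.~\"Ozkahya, On even-cycle-free subgraphs
of the hypercube, \emph{J. Combin. Theory Ser. A} 118 (2011),
1816--1819.

\bibitem{GM} A.~Grebennikov and J.~P.~Marciano, $C_{10}$ has positive
Tur\'an density in the hypercube, \emph{J. Graph Theory} 109 (2025),
31--34; see also arXiv:2402.19409.

\bibitem{JT} J.~R.~Johnson and J.~Talbot, Vertex Tur\'an problems in the
hypercube, \emph{J. Combin. Theory Ser. A} 117 (2010), 454--465.

\bibitem{JE} K.~A.~Johnson and R.~Entringer, Largest induced subgraphs
of the $n$-cube that contain no 4-cycles, \emph{J. Combin. Theory Ser.
B} 46 (1989), 346--355.

\bibitem{K} E.~A.~Kostochka, Piercing the edges of the $n$-dimensional
unit cube, \emph{Diskret. Analiz} 28 (1976), 55--64 (in Russian).

\bibitem{Pejic} M.~Peji\'c, On the Tur\'an density of $C_{10}$ in the
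hypercube, arXiv:2608.12237, 2026.

\bibitem{Zhou} Z.~Zhou, H.~Ma, R.~Yang, T.~Ren, K.~Yang and S.~Li,
$C_4$-free subgraphs of hypercubes: a density bound and exact Tur\'an
numbers for $Q_7$ and $Q_8$, arXiv:2611.27284, 2026.

\end{thebibliography}

\end{document}
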